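\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Bilateral cascades as autoregressions]{Bilateral Canonical Cascades as Autoregressions: A Short Path to their Wiener and Fractional Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach independent signs of mean $p=b^{H-1}$ to the $b$-adic subintervals of $[0,1]$, multiply them along the generations, and integrate. Barral and Mandelbrot proved that the resulting martingale $B_n$, once normalized, converges in law to Brownian motion when $H\le 1/2$. When $H>1/2$, it converges to a function with H\"older exponent $H$ and graph dimension $2-H$, and the remainder is asymptotically Brownian. We give a short proof of all these results. Up to a scale factor, $B_n$ is an autoregression of order one, and its noise consists of bounded martingale differences whose conditional variance is exactly $1$. Two elementary inequalities for such differences yield the three Brownian limits at once, with no moment recursion and no convergence of a bracket to establish.
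\end{abstract}

\maketitle

\section{Introduction}

The familiar way to reach Brownian motion is to add independent signs. Barral and Mandelbrot \cite{BM07,BM09} found another, in which signs are multiplied. Each $b$-adic interval keeps the sign of its parent with probability $(1+p)/2$ and reverses it otherwise. The $b^n$ signs of generation $n$, read from left to right, are the steps of a random walk with hierarchical correlations. Write $p=b^{H-1}$. For $H\le 1/2$ the normalized walk converges in law to Brownian motion, with an additional factor $\sqrt n$ in the normalization when $H=1/2$. For $H>1/2$ it has a strong limit resembling fractional Brownian motion, and Brownian motion returns as the limit of the remainder.

These three regimes recall those of another familiar object, the autoregression $x_n=\rho x_{n-1}+\text{noise}$. When $\rho<1$, it remembers only the recent noise. When $\rho=1$, it accumulates noise at the rate $\sqrt n$. When $\rho>1$, the sequence $\rho^{-n}x_n$ converges, and the remainder is made of future noise.

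For the cascade this analogy is an identity. If $R_n$ is the walk of generation $n$ in diffusive scaling, then
\[
R_n=\rho\,R_{n-1}+\sqrt{1-p^2}\;W_n,\qquad \rho=b^{H-1/2},
\]
where $W_n$ is the walk whose steps are the standardized differences between each sign and its conditional mean. Because the square of a sign is $1$, these steps have conditional variance exactly $1$. The usual estimates for sums of independent variables therefore apply to them unchanged. It follows that every combination $\sum_k a_kW_k$ with $\sum_k a_k^2$ close to $1$, and with little weight on the first generations, is close in law to Brownian motion (Proposition~\ref{main}). The three Brownian limits correspond to three choices of the weights $a_k$.

The proofs in \cite{BM07,BM09} go another way. They derive a recursion for the moments of every order at time $1$, analyze it by induction, and recognize the Gaussian moments in the limit. Finite-dimensional laws and tightness are then treated in separate steps. It is noted in \cite[Remark~1.3]{BM09} that the case $p=0$ and the theorem on the remainder can be reduced to Donsker's theorem by conditioning, but no such reduction is given for $0<p\le b^{-1/2}$. Barral, Jin and Mandelbrot \cite{BJM} extended the results to general real weights under moment assumptions. The limit is then a Brownian motion in multifractal time.

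The ingredients used here have a history of their own. The value of the walk at time $1$ is a linear statistic of a two-type branching process, so its three regimes go back to Kesten and Stigum \cite{KS}; see \cite{MP} for the link with broadcasting on trees. Central limit theorems for Markov chains and autoregressions indexed by a tree are proved in \cite{Guyon,BSG,DM} with martingales that reveal one individual, or one pair of sisters, at a time. We borrow that filtration. The three regimes for general bifurcating chains are treated in \cite{BD}, and Lacoin \cite{Lacoin} obtains a white noise limit for complex Gaussian chaos from a martingale decomposition. In these martingale arguments one has to show that a random bracket converges. Our contribution is to observe that for bilateral cascades the bracket is deterministic, and that a single family of martingale differences controls the whole path, tightness included, for every $H$.

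The same decomposition gives the strong convergence and the H\"older continuity for $H>1/2$. For the dimension of the graph we keep the plan of \cite{BM07}, a bounded density followed by an energy estimate, and shorten it by conditioning on the complement of one subtree. No result of \cite{BM07,BM09} is assumed.

Section~\ref{construction} defines the processes. Sections~\ref{weak} and~\ref{walk} state the theorems of Barral and Mandelbrot for $H\le1/2$, and Sections~\ref{strong} and~\ref{remainder} state those for $H>1/2$. Section~\ref{proofweak} contains the whole proof of the main theorem, the Brownian limit for $H\le 1/2$. The last two sections deal with $H>1/2$.

\section{The cascade and its martingale}\label{construction}

\subsection{Notations and standard tools}

Fix an integer $b\ge2$. Let $\Sigma_n=\{0,\dots,b-1\}^n$ be the set of words of length $n$, and write $|w|=n$ for $w\in\Sigma_n$. A nonempty word $w$ has a parent $w^-$, obtained by deleting its last letter. We put $t_w=\sum_k w_kb^{-k}$ and $I_w=[t_w,t_w+b^{-|w|}]$.

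The space $\mathcal C([0,1])$ carries the uniform norm, $\Id$ is the identity function, and $\Delta f(I)$ is the signed increment of $f$ over an interval $I$. The pointwise H\"older exponent $h_f(t_0)$ is the supremum of the $\alpha\ge 0$ for which $|f(t)-P(t)|\le C|t-t_0|^\alpha$ on $[0,1]$, for some polynomial $P$ and some constant $C$. If this holds with $0<\alpha\le1$, it also holds with $P$ replaced by the constant $f(t_0)$.

Besides Doob's inequality and L\'evy's continuity theorem, we use two textbook facts.

\smallskip\noindent
(K) \emph{Kolmogorov's criterion} \cite[Theorems I.2.1 and XIII.1.8]{RY}. Let $q,\delta,C>0$. Continuous processes on $[0,1]$ such that $Y(0)=0$ and $\E|Y(t)-Y(s)|^q\le C|t-s|^{1+\delta}$ form a tight family. Each is almost surely $\alpha$-H\"older for all $\alpha<\delta/q$.

\smallskip\noindent
(D) \emph{Dimension bounds} \cite[Chapters 4 and 11]{Falconer}. The graph of an $\alpha$-H\"older function, $0<\alpha\le 1$, has upper box dimension at most $2-\alpha$. A set carrying a probability measure $\mu$ with $\iint|x-y|^{-\beta}\mu(dx)\mu(dy)<\infty$ has Hausdorff dimension at least $\beta$.

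\subsection{The recursive construction with signs}

For $H\in[-\infty,1)$ put
\[
p=b^{H-1}\in[0,1),\qquad \rho=p\sqrt b=b^{H-1/2}.
\]
Let $\epsilon(w)$, $w\neq\emptyset$, be independent random variables with values in $\{-1,1\}$ and mean $p$. Define $\xi(\emptyset)=1$ and $\xi(w)=\xi(w^-)\epsilon(w)$. Let
\[
\Lambda_w(t)=b^{|w|/2}\int_0^t\mathbf 1_{I_w}(u)\,du,\qquad
R_n=\sum_{|w|=n}\xi(w)\Lambda_w .
\]
For $H>-\infty$, the martingale of \cite{BM07} is
\[
B_n=\rho^{-n}R_n .
\]
It vanishes at $0$ and is linear on each $I_w$, $w\in\Sigma_n$, with increment $b^{-nH}\xi(w)$. Finally, define $\sigma_H>0$ by
\[
\sigma_H^2=\frac{1-p^2}{|1-\rho^2|}\quad\text{if }H\ne\tfrac12,\qquad
\sigma_{1/2}^2=1-p^2=\frac{b-1}{b}.
\]
These are the constants of \cite{BM07}. Indeed $\sigma_{-\infty}=1$, and $\sigma_H^2=1+(b-1)/(b^{2-2H}-b)$ for $-\infty<H<1/2$. For $H>1/2$, $\sigma_H^2$ will be seen to be the variance of $\lim_nB_n(1)$.

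\section{Brownian limit of the normalized martingale, for every $b$ and every $H\le1/2$}\label{weak}

\begin{theorem}\label{sub}
If $-\infty<H<1/2$, then $B_n/(\sigma_Hb^{n(1/2-H)})$ converges in law in $\mathcal C([0,1])$ to standard Brownian motion.
\end{theorem}

\begin{theorem}\label{crit}
If $H=1/2$, then $B_n/(\sigma_{1/2}\sqrt n)$ converges in law in $\mathcal C([0,1])$ to standard Brownian motion.
\end{theorem}

\section{The same results as a functional CLT for a correlated walk}\label{walk}

The function $R_n$ is the linear interpolation of the walk with steps $\xi(w)$, $w\in\Sigma_n$, taken from left to right, with time divided by $b^n$ and space by $b^{n/2}$. In this form the case $H=-\infty$ can be included.

\begin{corollary}\label{fclt}
The processes $R_n/\sigma_H$ if $-\infty\le H<1/2$, and $R_n/(\sigma_{1/2}\sqrt n)$ if $H=1/2$, converge in law in $\mathcal C([0,1])$ to standard Brownian motion.
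\end{corollary}

\section{Strong limit and its fractal properties when $1/2<H<1$}\label{strong}

\begin{theorem}\label{super}
If $1/2<H<1$, then $B_n$ converges in $\mathcal C([0,1])$ to a function $B$, almost surely and in $L^q$ for all $q\ge 1$. With probability one:
\begin{enumerate}
\item $B$ is $\alpha$-H\"older for all $\alpha<H$, and $h_B(t)=H$ for every $t\in[0,1]$;
\item the graph of $B$ has Hausdorff and box dimensions $2-H$.
\end{enumerate}
\end{theorem}

\begin{remark}
At the endpoint $H=1$, all signs equal $1$ and $B_n=\Id$. The graph has dimension $1$, and the pointwise exponent is $1$ provided that no polynomial is subtracted in its definition, as in \cite{BM09}.
\end{remark}

\section{Functional CLT for the remainder when $1/2<H<1$}\label{remainder}

\begin{theorem}\label{rem1}
If $1/2<H<1$, then $(B-B_n)/(\sigma_Hb^{n(1/2-H)})$ converges in law in $\mathcal C([0,1])$ to standard Brownian motion.
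\end{theorem}

Put $Z=B(1)$, and let $Z(w)$ be the copy of $Z$ built from the signs $\epsilon(wu)$, $u\ne\emptyset$, of the strict descendants of $w$.

\begin{theorem}\label{rem2}
If $1/2<H<1$, then $X_n=\sigma_H^{-1}\sum_{|w|=n}\xi(w)(Z(w)-1)\Lambda_w$ converges in law in $\mathcal C([0,1])$ to standard Brownian motion.
\end{theorem}

\section{Proof of Theorems~\ref{sub} and~\ref{crit} and of their corollary, concerning $H\le1/2$}\label{proofweak}

Until the last proof of this section, $H\in[-\infty,1)$ is arbitrary. Define
\[
\eta(w)=\xi(w^-)\,\frac{\epsilon(w)-p}{\sqrt{1-p^2}},\qquad
W_k=\sum_{|w|=k}\eta(w)\Lambda_w\quad(k\ge1).
\]
Then $\xi(w)=p\,\xi(w^-)+\sqrt{1-p^2}\,\eta(w)$. The functions $\Lambda_w$ attached to the children of a word $u$ add up to $\sqrt b\,\Lambda_u$. Hence $R_n=\rho R_{n-1}+\sqrt{1-p^2}\,W_n$, and since $R_0=\Id$,
\begin{equation}\label{AR}
R_n=\rho^n\,\Id+\sqrt{1-p^2}\,\sum_{k=1}^n\rho^{n-k}W_k\qquad(0^0=1).
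\end{equation}

List the nonempty words generation by generation, from left to right. Write $\eta_j$ for $\eta(w)$ when $w$ is the $j$th word, and let $\mathcal G_j$ be the $\sigma$-field generated by the first $j$ signs $\epsilon(\cdot)$. Then $\eta_j$ is $\mathcal G_j$-measurable. The factor $\xi(w^-)=\pm1$ is $\mathcal G_{j-1}$-measurable, while $\epsilon(w)$ is independent of $\mathcal G_{j-1}$, with mean $p$ and variance $1-p^2$. Therefore
\begin{equation}\label{MD}
\E(\eta_j\mid\mathcal G_{j-1})=0,\qquad \E(\eta_j^2\mid\mathcal G_{j-1})=1,\qquad |\eta_j|\le K:=\sqrt{\frac{1+p}{1-p}} .
\end{equation}
In particular the $\eta(w)$ are orthonormal. The next lemma is classical: its two parts are the Lindeberg--L\'evy and Hoeffding--Azuma estimates (see \cite{HH,Azuma}).

\begin{lemma}\label{two}
Let $(c_w)$ be real numbers with $v=\sum_w c_w^2<\infty$, and let $M=\sum_wc_w\eta(w)$. For every $q\ge1$ there is a constant $C_q$, depending only on $q$, such that
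\begin{align}
\big|\E e^{iM}-e^{-v/2}\big|&\le K\sum_w|c_w|^3,\label{char}\\
\E|M|^q&\le C_qK^qv^{q/2}.\label{mom}
\end{align}
\end{lemma}

\begin{proof}
By $L^2$ convergence and Fatou's lemma, it suffices to treat the finite sums $M_j=c_1\eta_1+\dots+c_j\eta_j$. By \eqref{MD} and Taylor's formula, for real $x$, both $\E(e^{ix\eta_j}\mid\mathcal G_{j-1})$ and $e^{-x^2/2}$ are within $K|x|^3/2$ of $1-x^2/2$. Hence
\[
\big|\E e^{iM_j}-e^{-c_j^2/2}\,\E e^{iM_{j-1}}\big|\le K|c_j|^3,
\]
and \eqref{char} follows by induction on $j$.

Convexity of the exponential on $[-K,K]$ and \eqref{MD} give $\E(e^{x\eta_j}\mid\mathcal G_{j-1})\le\cosh(Kx)\le e^{K^2x^2/2}$. Thus $\E e^{xM_j}\le e^{K^2x^2v/2}$. If $v>0$, take $x=\pm1/(K\sqrt v)$ and bound $|y|^q$ by a multiple of $e^y+e^{-y}$ to get \eqref{mom}.
\end{proof}

The values of $W_k$ at the successive points $jb^{-k}$ form a martingale, and $W_k$ is linear in between. Doob's inequality and \eqref{mom}, applied to $W_k(1)$ with $v=1$, give
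\begin{equation}\label{doob}
\sup_k\E\|W_k\|_\infty^q<\infty\qquad(q\ge 1).
\end{equation}
So if $\sum_k|a_k|<\infty$, the series $Y=\sum_ka_kW_k$ converges in $\mathcal C([0,1])$, almost surely and in every $L^q$.

Let $g$ be a step function on $[0,1]$, so that $\int g\,dY$ is a finite linear combination of increments of $Y$. Then
\[
\int g\,dY=\sum_wc_w\eta(w),\qquad c_w=a_{|w|}\,b^{|w|/2}\int_{I_w}g .
\]
Let $P_k$ be the orthogonal projection of $L^2([0,1])$ onto the functions that are constant on each interval of generation $k$. The functions $b^{k/2}\mathbf 1_{I_w}$, $w\in\Sigma_k$, form an orthonormal basis of its range, and $|c_w|\le|a_k|b^{-k/2}\|g\|_\infty$ for $w\in\Sigma_k$. Hence
\begin{equation}\label{coef}
v=\sum_ka_k^2\,\|P_kg\|_2^2,\qquad
\sum_w|c_w|^3\le\|g\|_\infty^3\sum_k|a_k|^3\,b^{-k/2}.
\end{equation}

\begin{proposition}\label{main}
For each $n$, let $(a_{n,k})_{k\ge1}$ be an absolutely summable real sequence. Suppose that, as $n\to\infty$,
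\[
\sum_ka_{n,k}^2\to1\qquad\text{and}\qquad a_{n,k}\to0\ \text{ for each }k.
\]
Then $Y_n=\sum_ka_{n,k}W_k$ converges in law in $\mathcal C([0,1])$ to standard Brownian motion.
\end{proposition}

\begin{proof}
Let $A=\sup_n\sum_ka_{n,k}^2$. For $g=\mathbf 1_{[s,t]}$, \eqref{coef} gives $v\le A(t-s)$. By \eqref{mom},
\[
\E|Y_n(t)-Y_n(s)|^4\le C_4K^4A^2(t-s)^2,
\]
so the sequence is tight by (K).

Now take $g=\sum_{j=1}^m\lambda_j\mathbf 1_{[0,t_j]}$. Since $P_kg=g$ outside the intervals of generation $k$ that contain one of the $t_j$, we have $\|g\|_2^2-\|P_kg\|_2^2=\|g-P_kg\|_2^2=O(b^{-k})$. By dominated convergence in $k$, the two quantities in \eqref{coef} tend to $\|g\|_2^2$ and to $0$, respectively. So \eqref{char} yields
\[
\E\exp\Big(i\sum_j\lambda_jY_n(t_j)\Big)\longrightarrow e^{-\|g\|_2^2/2}
=\exp\Big(-\frac12\sum_{j,l}\lambda_j\lambda_l\min(t_j,t_l)\Big).
\]
The finite-dimensional laws therefore converge to those of Brownian motion.
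\end{proof}

\begin{proof}[Proof of Theorems~\ref{sub} and~\ref{crit} and Corollary~\ref{fclt}]
If $H<1/2$, then $0\le\rho<1$, and \eqref{AR} reads
\[
\frac{R_n}{\sigma_H}=\frac{\rho^n}{\sigma_H}\,\Id+\sum_{k=1}^n\sqrt{1-\rho^2}\,\rho^{n-k}\,W_k .
\]
If $H=1/2$, then $\rho=1$, and it reads
\[
\frac{R_n}{\sigma_{1/2}\sqrt n}=\frac{1}{\sigma_{1/2}\sqrt n}\,\Id+\sum_{k=1}^n\frac1{\sqrt n}\,W_k .
\]
In both cases the first term tends to $0$ uniformly, and so does the weight of each fixed $W_k$. The squares of the weights add up to $1-\rho^{2n}$ in the first case and to $1$ in the second. Proposition~\ref{main} gives the corollary. Since $R_n=B_n/b^{n(1/2-H)}$ for $H>-\infty$, it also gives the two theorems.
\end{proof}

\section{Proof of Theorem~\ref{super}, concerning the strong limit when $1/2<H<1$}

Here $\rho>1$, and $C$ denotes constants that do not depend on $s$, $t$ or $n$.

\subsection*{Convergence and H\"older continuity}
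Divide \eqref{AR} by $\rho^n$. By \eqref{doob}, $B_n$ converges uniformly, almost surely and in every $L^q$, to
\begin{equation}\label{series}
B=\Id+\sqrt{1-p^2}\,\sum_{k\ge1}\rho^{-k}W_k .
\end{equation}
The $W_k(1)$ are centered and orthonormal, so $Z=B(1)$ has mean $1$ and variance $\sigma_H^2>0$.

Let $g=\mathbf 1_{[s,t]}$ and $h=t-s>0$. Then $\|P_kg\|_2^2\le\min(h,b^kh^2)$. For $Y=B-\Id$, \eqref{coef} gives
\[
v\le h^2\sum_{b^k\le1/h}b^{k(2-2H)}+h\sum_{b^k>1/h}b^{k(1-2H)}\le Ch^{2H}.
\]
By \eqref{mom}, $\E|B(t)-B(s)|^q=O(h^{qH})$ for every $q\ge 1$. By (K), $B$ is almost surely $\alpha$-H\"older for all $\alpha<H$. So $h_B\ge H$ everywhere, and by (D) the graph has upper box dimension at most $2-H$.

\subsection*{The pointwise exponent}
Passing to the limit in the definition of $B_n$ gives
\begin{equation}\label{self}
\Delta B(I_w)=b^{-|w|H}\xi(w)Z(w).
\end{equation}
The $Z(w)$, $w\in\Sigma_n$, are independent copies of $Z$, and are independent of the signs of the first $n$ generations.

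Since $\E Z=1$, we have $\gamma=\mathbb P(|Z|<1)<1$. Put $m=\lceil\sqrt n\rceil$. The probability that some $w\in\Sigma_n$ has $|Z(wu)|<1$ for all $u\in\Sigma_m$ is at most $b^n\gamma^{b^m}$, which is summable in $n$. By the Borel--Cantelli lemma and \eqref{self}, almost surely, for all large $n$, the oscillation of $B$ on every interval of generation $n$ is at least $b^{-(n+m)H}$.

On the other hand, suppose that $h_B(t_0)>H$ for some $t_0$. Then for some $\alpha\in(H,1)$, the oscillation of $B$ on an interval of generation $n$ containing $t_0$ is $O(b^{-n\alpha})$. As $m=o(n)$, this is impossible. This proves (1).

\subsection*{The dimension of the graph}
We first show that $Z$ has a bounded density, by the argument of \cite{BM07}. Let $\varphi$ be its characteristic function. Since $Z$ has finite positive variance, there are $c,\lambda_0>0$ such that $|\varphi(\lambda)|\le e^{-c\lambda^2}$ for $|\lambda|\le\lambda_0$. For $|\lambda|>\lambda_0$, choose $k\ge1$ with $b^{-H}\lambda_0<b^{-kH}|\lambda|\le\lambda_0$. Sum \eqref{self} over $\Sigma_k$ and condition on the first $k$ generations. As $|\varphi|$ is even,
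\[
|\varphi(\lambda)|\le|\varphi(b^{-kH}\lambda)|^{b^k}\le\exp\big(-c\,b^{-2H}\lambda_0^2\,(|\lambda|/\lambda_0)^{1/H}\big).
\]
So $\varphi$ is integrable, and $Z$ has a bounded density.

Let $0\le s<t\le1$ and $h=t-s$. Choose $I_w\subset[s,t]$ of length at least $h/(2b)$. Condition on all the signs except those of the strict descendants of $w$. This fixes $\xi(w)$ and the increments of $B$ on $[s,t]\setminus I_w$, and does not change the law of $Z(w)$. By \eqref{self}, $B(t)-B(s)$ then has a conditional density bounded by $Ch^{-H}$. Consequently, for $1<\beta<2-H$,
\[
\E\big(h^2+|B(t)-B(s)|^2\big)^{-\beta/2}\le Ch^{-H}\int_{\mathbb R}\frac{dy}{(h^2+y^2)^{\beta/2}}=C'h^{1-H-\beta}.
\]
The right-hand side is integrable in $(s,t)$. So the image of Lebesgue measure under $t\mapsto(t,B(t))$ almost surely has finite $\beta$-energy. By (D), the graph has Hausdorff dimension at least $\beta$. Let $\beta$ increase to $2-H$ along a sequence. Since the Hausdorff dimension is at most the lower box dimension, (2) follows. \qed

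\section{Proof of Theorems~\ref{rem1} and~\ref{rem2}, concerning the remainder when $1/2<H<1$}

By \eqref{AR} and \eqref{series},
\[
Y_n:=\frac{B-B_n}{\sigma_Hb^{n(1/2-H)}}=\sum_{k>n}\sqrt{\rho^2-1}\,\rho^{n-k}\,W_k .
\]
The squares of the weights add up to $1$, and the weight of $W_k$ vanishes once $n\ge k$. Proposition~\ref{main} gives Theorem~\ref{rem1}.

By \eqref{self}, for $w\in\Sigma_n$ we have $\Delta Y_n(I_w)=\sigma_H^{-1}b^{-n/2}\xi(w)(Z(w)-1)$. So $X_n$ is the linear interpolation of $Y_n$ at the points $jb^{-n}$, and
\[
\|X_n-Y_n\|_\infty\le\sup_{|t-s|\le b^{-n}}|Y_n(t)-Y_n(s)| .
\]
The right-hand side tends to $0$ in probability because $(Y_n)$ is tight. Theorem~\ref{rem2} follows. \qed

\begin{remark}
The estimates behind Proposition~\ref{main} depend on $p$ only through $K$. The proposition therefore remains true when $p$ varies with $n$ and stays away from $1$. Apply it to $(B-\Id)/\sigma_H=\sum_{k\ge1}\sqrt{\rho^2-1}\,\rho^{-k}W_k$ as $H\searrow1/2$. Since $\sigma_H\to\infty$, we recover the further theorem of \cite{BM09} that $B/\sqrt{\E B(1)^2}$ converges in law to Brownian motion in this limit.
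\end{remark}

\end{document}
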